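# Algebraic KZB connections on configuration spaces of curves of arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Zerbini constructed Maurer–Cartan elements on the configuration spaces of a punctured complex curve, using iterated integrals along cycles. We construct such elements over any field of characteristic zero, and in families, by residue formulas valid for every genus and every number of points. To each admissible transition function at the puncture we attach a connection, and we show that its flatness is governed by one series of cyclic words. This series transforms by the divergence cocycle and can be cancelled over the ground ring. We also extend the resulting connection, by explicit algebraic formulas, to a flat connection in the moduli directions.

## 1. Introduction

Fix $g\ge1$. Let $\mathfrak t_n$ be the graded Lie algebra over $\mathbb Q$ with generators $a_i^{(r)},b_i^{(r)}$ of degree 1 and $t_{rs}=t_{sr}$ of degree 2, where $1\le i\le g$, $1\le r,s\le n$ and $r\ne s$. The relations, for distinct $q,r,s$, are
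$$[b_i^{(r)},a_j^{(s)}]=\delta_{ij}t_{rs},\qquad \sum_i[b_i^{(r)},a_i^{(r)}]+\sum_{s\ne r}t_{rs}=0,$$
$$[a_i^{(r)},a_j^{(s)}]=[b_i^{(r)},b_j^{(s)}]=[a_i^{(q)},t_{rs}]=[b_i^{(q)},t_{rs}]=0 .$$

### Previous results

For a compact Riemann surface $C$ of genus $g$, Enriquez [E] constructed a flat multivalued meromorphic connection on $\mathrm{Conf}_n(C)$ with values in the completion of $\mathfrak t_n$. Enriquez and Zerbini [EZ] transformed it into a single-valued Maurer–Cartan element on $\mathrm{Conf}_n(C\setminus\infty)$. Their element is built from iterated integrals along cycles, and their formulas are complete for $n=1$.

Later work expresses Enriquez's kernels by Poincaré series [BBILZ], by convolutions over cycles [DS1], by real-analytic kernels [DESZ1], and by expansions near degenerate curves [I]. There are also a real-analytic connection for all $n$ [DS2] and a framed version [T]. These constructions are transcendental.

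Algebraic KZB connections are known in genus one, by Levin–Racinet [LR], Luo [L] and Fonseca–Matthes [FM]. For a single point on an affine curve there is the algebraic universal connection used by Kim [K].

In the moduli directions, genus one is treated in [CEE, LR]. In higher genus, flat extensions exist by general theory (see [H]). The best explicit result I know is [DESZ2], a local extension of the real-analytic connection in the $(1,0)$ directions of Teichmüller space. That paper leaves the meromorphic case to future work.

### New results

Let $R$ be a reduced noetherian $\mathbb Q$-algebra. Let $C/R$ be a smooth projective curve with geometrically connected fibres of genus $g$. Fix a section $\infty$ and put $U=C\setminus\infty$. Choose a local equation $\tau$ of $\infty$, and elements $f_1,\dots,f_g\in R[\tau^{-1}]$ representing a basis of $H^1(C,\mathcal O)$. These choices are always possible over a field, and Zariski locally in general.

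For a noncommutative series $u$ in $b_1,\dots,b_g$, let $u^{(r)}\cdot$ denote its action on $\mathfrak t_n$ through $b_i\mapsto\operatorname{ad}b_i^{(r)}$. To an *admissible loop* $\gamma$ (§2) we attach algebraic kernels $I,H_j,\Psi$ by the closed formulas (3.2) and (3.3). They do not depend on $n$. Put $J=\sum_rJ_r$, where
$$J_r=I(z_r)^{(r)}+\sum_jH_j(z_r)^{(r)}\cdot a_j^{(r)}+\sum_{s\ne r}\Psi(z_r,z_s)^{(r)}\cdot t_{rs}.\tag{1.1}$$

**Theorem A.** There are Lie series $x_i=b_i+(\text{degree}\ge4)$ with coefficients in $R$, given by the recursion of §6, such that the loop $\gamma=\exp(\sum_i f_ix_i)$ has the following properties for all $n\ge1$.

1. The form $J$ on $\mathrm{Conf}_n(U)$, which is defined over $R$, satisfies $dJ+\frac12[J,J]=0$.
2. The connection $d+J$ extends to a principal bundle $P_\gamma$ on $C^n$, defined over $R$. Its only poles are logarithmic poles along the diagonals, with residues $t_{rs}$.
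3. On every complex fibre, the monodromy identifies the complex Malcev Lie algebra of $\pi_1(\mathrm{Conf}_n(C))$ with the completion of $\mathfrak t_n\otimes\mathbb C$.

The next theorem determines all loops that give a flat connection. Its notation is defined in §2.

**Theorem B.** To each admissible loop $\gamma$, formulas (4.1) and (4.3) attach a series $W(\gamma)$ of cyclic words of degree at least 3, with the following properties.

1. For any $n\ge2$, the connection $d+J$ is flat if and only if $W(\gamma)=0$.
2. If $\gamma_U\in\mathcal G(\mathcal O(U))$ and $\gamma_\infty\in\mathcal G(R[[\tau]])$, then $W(\gamma_U\gamma\gamma_\infty)=W(\gamma)$.
3. For a degree-raising derivation $v$ of the free Lie algebra on the $b_i$,
$$W(e^v\gamma)=e^vW(\gamma)+\frac{e^v-1}{v}\,\delta(v),\qquad \delta(v):=\big(\operatorname{div}v-(\operatorname{div}v)^*\big)_{\ge2}.$$

The obstruction does occur when $g\ge2$. The derivation sending $b_2$ to $\operatorname{ad}(b_1)^3b_2$ and the other generators to zero has $\delta(v)=2|b_1^3|\ne0$, so it destroys flatness. The element of [EZ] is, up to rescaling, the form $J$ of one particular loop (§6). Hence (1.1) also computes that element for all $n$.

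**Theorem C.** Suppose that $R$ is smooth over a subfield $k\subset\mathbb C$, and take $\gamma$ as in Theorem A. Formulas (7.1)–(7.4) extend $d+\operatorname{ad}J$ to a flat algebraic connection over $k$ on the Lie algebra bundle $\operatorname{ad}P_\gamma$, over the total space of $\mathrm{Conf}_n(C/R)$. It has logarithmic poles along the diagonals. Its horizontal sections form the local system of Malcev Lie algebras of the fibres.

In particular, Theorem C applies over $\mathbb Q$ to small affine étale charts of $\mathcal M_{g,1}$.

Rational structures on unipotent fundamental groups exist for abstract reasons. What is new here is their realisation by explicit forms (1.1), uniformly in $n$, together with the flatness criterion and the formulas in the moduli directions.

**Sources of ideas.** The operator $T$ of §3 is modelled on [EZ, §5.4], with residues in place of periods. The kernel $\Psi$ is a universal form of the dynamical $r$-matrix of [F, AN]. The cocycle in Theorem B is of the type used by Alekseev–Torossian [AT]. The passage from $\mathbb C$ to $R$ follows the pattern of Drinfeld's construction of rational associators [D]. Enriquez's flatness theorem is used once, in §6, to show that the recursion is unobstructed.

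## 2. Preliminaries

### Free algebras

Let $L$ be the free Lie algebra over $\mathbb Q$ on $b_1,\dots,b_g$, and let $A$ be its enveloping algebra. For a graded space $M$ put $V\hat\otimes M=\prod_dV\otimes M_d$. All operations are extended to such completions. Put $\mathcal G(V)=\exp(V\hat\otimes L)$ for a commutative algebra $V$.

For $u\in A$ we write $u^*$ for the antipode, $u'\otimes u''$ for the coproduct, $u_0$ for the constant term, and $u_+=u-u_0$. Put $\operatorname{ad}(u)x=u'x(u'')^*$. Define $\partial_j$ by
$$u=u_0+\sum_j(\partial_ju)\,b_j .$$
If $\theta$ is a derivation of a Lie algebra containing $L$, then for $x\in L$ and group-like $\gamma$,
$$\theta x=\sum_j\operatorname{ad}(\partial_jx)\,\theta b_j,\qquad(\theta\gamma)\gamma^{-1}=\sum_j\operatorname{ad}(\partial_j\gamma)\,\theta b_j.\tag{2.1}$$
The first identity follows by induction on brackets. The second follows from it and from $\partial_je^x=\frac{e^x-1}{x}\partial_jx$.

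Let $|A|=A/[A,A]$ be the space of cyclic words. The cyclic derivatives are
$$\partial^c_k|y_1\cdots y_d|=\sum_{i:\,y_i=b_k}y_{i+1}\cdots y_d\,y_1\cdots y_{i-1}.$$
They are jointly injective in positive degree, and $\partial_k^c(W^*)=-(\partial^c_kW)^*$. For a derivation $v$ of $L$, put $v_j=v(b_j)$ and $\operatorname{div}v=\sum_j|\partial_jv_j|$.

### The algebras $\mathfrak t_n$

The defining relations imply that $t_{rs}$ commutes with $a_i^{(r)}+a_i^{(s)}$, with $b_i^{(r)}+b_i^{(s)}$, with $t_{rq}+t_{sq}$, and with $t_{pq}$, for distinct indices. For $r\neq s$ the actions of $A$ with superscripts $(r)$ and $(s)$ commute, and
$$u^{(s)}\cdot t_{rs}=(u^*)^{(r)}\cdot t_{rs},\qquad u^{(s)}\cdot a_j^{(r)}=u_0a_j^{(r)}+\big((\partial_ju)^*\big)^{(r)}\cdot t_{rs}.\tag{2.2}$$

Let $\pi_r:\mathfrak t_n\to\mathfrak t_{n-1}$ kill the generators involving the point $r$. We use two standard facts ([B], [NTU], [H, §12]).

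* **(F1)** $\mathfrak t_n$ is the associated graded, for the lower central series, of the Malcev Lie algebra of the pure $n$-strand braid group of a closed surface of genus $g$.
* **(F2)** For $n\ge2$, the kernel of $\pi_1$ is free on the $a_i^{(1)}$, the $b_i^{(1)}$, and $t_{12},\dots,t_{1,n-1}$.

By (F2), the map $u\mapsto u^{(1)}\cdot t_{12}$ is injective on $A$, and $u\mapsto[t_{12},u^{(1)}\cdot t_{12}]$ is injective on $A_+$.

### Loops

Until §7, all differential forms are relative to $R$. Put $K=R((\tau))$ and $\mathfrak m=\tau R[[\tau]]$, and let $\operatorname{res}$ denote the residue at $\infty$.

A loop $\gamma=1+\sum f_ib_i+\cdots\in\mathcal G(K)$ is *admissible* if the $f_i\in K$ represent a basis of $H^1(C,\mathcal O)$. Equivalently,
$$K=\mathcal O(U)\oplus\bigoplus_iRf_i\oplus\mathfrak m.\tag{2.3}$$
For such a loop put
$$\sigma=\gamma^{-1},\qquad e_j=(\partial_j\gamma)^*=f_j+\cdots,\qquad\text{so that}\qquad\sigma=1-\sum_jb_je_j.\tag{2.4}$$

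Let $\omega_j$ be the basis of $H^0(C,\Omega)$ with $\operatorname{res}f_i\omega_j=\delta_{ij}$. We have $H^1(\Omega(\infty))=0$ and $H^0(\Omega(\infty))=H^0(\Omega)$, also after any base change. Hence the following two objects exist and are unique.

* For $\alpha\in K\,d\tau$, a form $\Pi\alpha\in\Omega(U)$ such that $\alpha-\Pi\alpha$ has at most a simple pole and $\operatorname{res}f_i\Pi\alpha=0$ for all $i$.
* A form $G(z,w)$ in $z$, depending algebraically on $w\in U$, whose only poles are simple poles at $w$ and $\infty$ with residues $1$ and $-1$, and which satisfies $\operatorname{res}_zf_i(z)G(z,w)=0$ for all $i$.

These objects, and everything built from them below, commute with base change.

## 3. The kernels

Let $M$ be a nonnegatively graded $A$-module with finite-dimensional pieces. Define $T:K\,d\tau\,\hat\otimes M\to\Omega(U)\hat\otimes M$ by
$$T\alpha=\Pi\big((1-\sigma)\alpha\big)-\sum_i\omega_i\operatorname{res}\big((e_i-f_i)\alpha\big).\tag{3.1}$$
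This operator raises the degree in $M$.

**Lemma 3.1.** Let $X_0\in K\,d\tau\,\hat\otimes M$ have at most a simple pole. Then $X=\sum_{m\ge0}T^mX_0$ is the unique element of $X_0+\Omega(U)\hat\otimes M$ such that $\sigma X$ has at most a simple pole and $\operatorname{res}e_iX=\operatorname{res}f_iX_0$ for all $i$.

*Proof.* Every $\alpha\in\Omega(U)$ equals $\Pi\alpha+\sum\omega_i\operatorname{res}f_i\alpha$. So for any $X\in X_0+\Omega(U)\hat\otimes M$,
$$X-X_0-TX=\Pi(\sigma X)+\sum_i\omega_i\big(\operatorname{res}e_iX-\operatorname{res}f_iX_0\big).$$
The right side vanishes exactly when the stated conditions hold. ∎

Take $M=A$ with left multiplication, and set
$$H_j=\sum_{m\ge0}T^m\omega_j,\qquad\Psi=\sum_{m\ge0}T^mG,\tag{3.2}$$
where $T$ acts on $G$ in the variable $z$.

Next take $M=L$ with the adjoint action, and put $\eta=d\gamma\,\gamma^{-1}$. The element $\operatorname{res}\eta$ has no term of degree one. So we can write $\operatorname{res}\eta=\sum[b_i,\lambda_i]$, with $\lambda_i$ given by Dynkin's bracketing formula. Set
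$$I=-\eta+\sum_{m\ge0}T^m\Big(\eta-\Pi\eta+\sum_i\omega_i(\lambda_i-\operatorname{res}f_i\eta)\Big)\in\Omega(U)\hat\otimes L.\tag{3.3}$$

By Lemma 3.1, the forms $\sigma H_j$, $\sigma(z)\Psi$ and $\operatorname{ad}(\sigma)(I+\eta)$ have at most simple poles at $z=\infty$, and
$$\operatorname{res}e_iH_j=\delta_{ij},\qquad\operatorname{res}_ze_i(z)\Psi(z,w)=0,\qquad\operatorname{res}\operatorname{ad}(e_i)(I+\eta)=\lambda_i.\tag{3.4}$$
The residue theorem and (2.4) then give
$$\operatorname{res}\sigma H_j=-b_j,\qquad\operatorname{res}_z\sigma(z)\Psi=-1,\qquad\operatorname{res}\operatorname{ad}(\sigma)(I+\eta)=0.\tag{3.5}$$

**Lemma 3.2.** Every $y\in K\hat\otimes M$ has a unique expression
$$y=y_U+\sum_je_j^*c_j+\gamma\mu$$
with $y_U\in\mathcal O(U)\hat\otimes M$, $c_j\in R\hat\otimes M$ and $\mu\in\mathfrak m\hat\otimes M$. Moreover
$$c_j=\operatorname{res}H_j^*y,\qquad y_U(w)=-\operatorname{res}_z\Psi(z,w)^*y(z).$$

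*Proof.* Existence and uniqueness follow from (2.3) by induction on the degree. The formulas follow from (3.4) and the residue theorem, because $H_j^*\gamma$ and $\Psi^*\gamma(z)$ have at most simple poles at $z=\infty$. ∎

**Lemma 3.3.** The expansion at $w=\infty$ of
$$\Xi(z,w)=\Big(\Psi(z,w)-\sum_jH_j(z)e_j(w)\Big)\gamma(w)$$
contains only positive powers of $\tau(w)$.

*Proof.* Take $y\in K\hat\otimes A$, decomposed as in Lemma 3.2. Take $\varpi\in\tau^{-1}R[[\tau]]d\tau$, and put $\alpha=\gamma\varpi$.

Near $(\infty,\infty)$, the form $\Psi-d\tau_z/(\tau_z-\tau_w)$ has coefficients in $R[[\tau_z,\tau_w]][1/\tau_z\tau_w]$. The two residues commute on this ring. Interchanging them on the remaining term gives
$$\operatorname{res}_z\operatorname{res}_w\,y(z)^*\Psi\alpha(w)=\operatorname{res}_w\operatorname{res}_z\,y(z)^*\Psi\alpha(w)+\operatorname{res}y^*\alpha=\operatorname{res}(y-y_U)^*\alpha.$$
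Since $\operatorname{res}\mu^*\varpi=0$, the last expression equals $\sum_j\operatorname{res}(y^*H_j)\operatorname{res}(e_j\alpha)$. Hence $\operatorname{res}_z y^*\operatorname{res}_w\Xi\varpi=0$ for all $y$ and $\varpi$, which is the claim. ∎

Write $\mathbf H$ for $J$ with the terms $I^{(r)}$ omitted. Call a $\mathfrak t_n$-valued form $F$ *$\gamma$-regular* if, for each $r$, the expansion of $\sigma(z_r)^{(r)}\cdot F$ at $z_r=\infty$ has no pole.

**Proposition 3.4.**

(a) The form $\mathbf H$ is $\gamma$-regular. The gauge transform of $d+J$ by $\sigma(z_r)^{(r)}$ has no pole at $z_r=\infty$.

(b) Let $\tilde{\mathbf H}$ be built in the same way from kernels $\tilde H_j\in\Omega(U)\hat\otimes A$ and $\tilde\Psi$, with $\tilde\Psi-G$ regular on $U\times U$. If $\tilde{\mathbf H}$ is $\gamma$-regular for $n=2$, then $\tilde{\mathbf H}=\mathbf H$ for all $n$.

*Proof.* (a) By (3.5), $\sigma^{(r)}\cdot\mathbf H_r$ has at most a simple pole at $z_r=\infty$, with residue
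$$-\sum_j[b_j^{(r)},a_j^{(r)}]-\sum_{s\neq r}t_{rs}=0 .$$
For $s\ne r$, (2.2) shows that the only effect of $\sigma(z_s)^{(s)}$ on $J_r$ is to replace $\Psi(z_r,z_s)$ by $\Xi(z_r,z_s)$. Here we use $(\partial_j\sigma)^*=-e_j\gamma$. By Lemma 3.3 the result has no pole at $z_s=\infty$. Finally, the gauge transform of $I$ is $\operatorname{ad}(\sigma)(I+\eta)$, which is regular by (3.5).

(b) The same computation shows that $\tilde\Xi$ has no pole at $w=\infty$. Let $\chi(z)$ be its value there, and replace $(\tilde H_j,\tilde\Psi)$ by $(\tilde H_j-\chi b_j,\tilde\Psi-\chi)$. This does not change $\tilde{\mathbf H}$, by the relations of $\mathfrak t_n$. By (2.4), it subtracts $\chi$ from $\tilde\Xi$.

Now $(\tilde\Psi-\Psi)-\sum(\tilde H_j-H_j)e_j(w)$ is a series in positive powers of $\tau(w)$, multiplied on the right by $\sigma(w)$. Apply the antipode and the uniqueness in Lemma 3.2, in the variable $w$. This gives $\tilde H_j=H_j$ and $\tilde\Psi=\Psi$. ∎

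## 4. The curvature

Put $F=dJ+\frac12[J,J]$. By Proposition 3.4(a), $F$ is $\gamma$-regular. Define $\kappa_j(u)=u'(\partial_ju'')^*$, and put
$$Y(z)=\Psi_+(z,z)-\sum_j\kappa_j(H_j(z)),\qquad Z=(Y+Y^*)_+\in\Omega(U)\hat\otimes A_+.\tag{4.1}$$
This makes sense because $\Psi_+=\Psi-G$ is regular on $U\times U$.

**Lemma 4.1.** Along the diagonal $z_r=z_s=z$, the form $F$ has a logarithmic pole with residue
$$[t_{rs},\,Z(z)^{(r)}\cdot t_{rs}].\tag{4.2}$$
This is also the residue of $\frac12[\mathbf H,\mathbf H]$.

*Proof.* Work away from the other diagonals, in a local coordinate. There $J=t_{rs}\,d\log(z_r-z_s)+J'$ with $J'$ regular. So $F$ has a logarithmic pole with residue $[t_{rs},J'|_{z_r=z_s}]$. We compute $J'|_{z_r=z_s}$ modulo the centraliser of $t_{rs}$.

The following terms lie in the centraliser, for $q\ne r,s$:
$$J_q|_{z_r=z_s},\qquad I(z)^{(r)}+I(z)^{(s)},\qquad\big(\Psi(z,z_q)^*\big)^{(q)}\cdot(t_{rq}+t_{sq}).$$
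So do the scalar multiples of $t_{rs}$. What remains is
$$\sum_j\big(H_j^{(r)}\cdot a_j^{(r)}+H_j^{(s)}\cdot a_j^{(s)}\big)+\big(\Psi_+(z,z)+\Psi_+(z,z)^*\big)^{(r)}\cdot t_{rs}.$$

For $u\in A$, the element $(u')^{(r)}(u'')^{(s)}\cdot(a_j^{(r)}+a_j^{(s)})$ is a Lie polynomial in the sums $a_i^{(r)}+a_i^{(s)}$ and $b_i^{(r)}+b_i^{(s)}$. It therefore commutes with $t_{rs}$. By (2.2) it equals
$$u^{(r)}\cdot a_j^{(r)}+u^{(s)}\cdot a_j^{(s)}+\big(\kappa_j(u)+\kappa_j(u)^*\big)^{(r)}\cdot t_{rs}.$$
Taking $u=H_j$ and subtracting gives (4.2).

Give the $a$'s and $t$'s weight 1 and the $b$'s weight 0. Then (4.2) has weight 2, and the weight 2 part of $F$ is $\frac12[\mathbf H,\mathbf H]$. ∎

**Lemma 4.2.** The form $\operatorname{ad}(\sigma)Z$ has no pole at $\infty$. There is a unique $W=W(\gamma)\in R\hat\otimes|A|_{\ge3}$ such that
$$\partial_k^cW=\operatorname{res}\operatorname{ad}(e_k)Z\quad\text{for all }k.\tag{4.3}$$
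It satisfies
$$Z=\sum_k\operatorname{ad}(H_k)\,\partial_k^cW.\tag{4.4}$$
In particular, $W=0$ if and only if $Z=0$.

*Proof.* Take $n=2$. The coefficients of $(\tau_1-\tau_2)\,\sigma(z_1)^{(1)}\sigma(z_2)^{(2)}\cdot F$ lie in $R[[\tau_1,\tau_2]][1/\tau_1\tau_2]$. By $\gamma$-regularity they contain no negative power of either variable. Setting $\tau_1=\tau_2$ shows that $[t_{12},(\sigma Z\gamma)^{(1)}\cdot t_{12}]$ is regular. By (F2), so is $\sigma Z\gamma=\operatorname{ad}(\sigma)Z$.

Put $Z_k=\operatorname{res}\operatorname{ad}(e_k)Z$. The uniqueness in Lemma 3.1, for the adjoint action on $A$, gives $Z=\sum\operatorname{ad}(H_k)Z_k$. Since $\operatorname{res}Z=\operatorname{res}\operatorname{ad}(\sigma)Z=0$, equation (2.4) gives $\sum[b_k,Z_k]=0$.

This says that $\sum b_kZ_k$ is invariant under rotation of words. So $Z_k=\partial^c_kW$, where the degree $d$ part of $W$ is $1/d$ times that of $\sum|b_kZ_k|$. As $Z_k$ has no constant term, $W$ starts in degree at least 2. From $Z_k^*=Z_k$ we get $W^*=-W$. The antipode is the identity on $|A|_2$, so $W$ starts in degree at least 3. ∎

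To pass from the residues of $F$ to $F$ itself, we need a vanishing lemma.

**Lemma 4.3.** Let $n\ge3$ and $N=\ker\pi_1\cap\ker\pi_2$. Suppose that $X_{ij}\in N$ satisfy
$$\sum_i[b_i^{(1)},X_{ij}]=0\ \text{ for all }j,\qquad\sum_j[b_j^{(2)},X_{ij}]=0\ \text{ for all }i.$$
Then all $X_{ij}$ vanish.

*Proof.* Let $L\times L$ act through the $b^{(1)}$ and the $b^{(2)}$. Consider the tensor square of the resolution $0\to A^g\to A\to\mathbb Q\to0$. It shows that, in any $L\times L$-module $M$, the solutions of these equations form $H_2(L\times L,M)$.

By (F2), $N$ is the ideal of the free Lie algebra $\ker\pi_1$ generated by the free generator $t_{12}$. By Lazard elimination, $N$ is free and $N^{\rm ab}=B\cdot t_{12}\cong B$. Here $B\supset A$ is the free associative algebra on the other free generators. The quotients of the lower central series of $N$ embed equivariantly in the tensor powers $B^{\otimes m}$, $m\ge1$. A nonzero solution in $N$ would give a nonzero solution in one of these quotients. So it suffices to prove that $H_2(L\times L,B^{\otimes m})=0$.

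On $B$, the element $b_i^{(1)}$ acts by left multiplication by $b_i$. Since $[b_i^{(2)},\ker\pi_1]\subset N$, equation (2.2) shows that $b_i^{(2)}$ acts by right multiplication by $-b_i$. Thus $B$ is the direct sum of two modules:

* $A$, which is induced from the trivial module of the diagonal subalgebra $L$;
* the span of the words containing a letter other than the $b_i$, which is a free module.

By the tensor identity, $B^{\otimes m}$ is again the sum of a module induced from the diagonal and a free module. Shapiro's lemma and $H_2(L,-)=0$ finish the proof. ∎

**Proof of Theorem B(1).** If $F=0$, then $Z=0$ by Lemma 4.1 and (F2). So $W=0$.

Conversely, let $W=0$. The map $\pi_r$ sends $J$ to the corresponding form for the remaining points. So we may assume $n\ge3$. For the same reason, the $dz_1\wedge dz_2$ component $F_{12}$ takes values in $N$. By Lemma 4.1, $F_{12}$ is regular on $U^n$.

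Suppose that $F_{12}\neq0$. By $\gamma$-regularity, its lowest-degree part has no pole at any $z_r=\infty$. That part is therefore $\sum\omega_i(z_1)\wedge\omega_j(z_2)X_{ij}$, with $X_{ij}\in R\otimes N$.

Both $F_{12}$ and $\sigma^{(1)}\cdot F_{12}$ have zero residue at $z_1=\infty$. By (2.4),
$$\sum_i\big[b_i^{(1)},\operatorname{res}_{z_1}e_i^{(1)}\cdot F_{12}\big]=0.$$
In lowest degree this reads $\sum_i[b_i^{(1)},X_{ij}]=0$. The variable $z_2$ gives the second system of Lemma 4.3. So all $X_{ij}$ vanish, a contradiction. By symmetry, every component of $F$ vanishes. ∎

## 5. The transformation law

**Proof of Theorem B(2).** Replacing $\gamma$ by $\gamma\gamma_\infty$ does not change the meaning of $\gamma$-regularity. So it changes neither $\mathbf H$ (Proposition 3.4) nor $Z$ (Lemma 4.1). It replaces $e_k$ by $e_k+(\partial_k\gamma_\infty)^*\sigma$. The added term contributes no residue to (4.3), because $\operatorname{ad}(\sigma)Z$ is regular.

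Now let $u=\gamma_U$. By (2.2), as in [EZ, §4.3], the form $\prod_ru(z_r)^{(r)}\cdot\mathbf H$ is built from the kernels
$$u(z)H_j(z),\qquad u(z)\Big(\Psi(z,w)u(w)^{-1}+\sum_jH_j(z)\big(\partial_ju(w)\big)^*\Big).$$
It is $u\gamma$-regular, so by Proposition 3.4(b) it is the form $\mathbf H$ of $u\gamma$. Lemma 4.1 then gives $Z(u\gamma)=\operatorname{ad}(u)Z(\gamma)$. Meanwhile $e_k$ becomes $e_ku^{-1}+(\partial_ku)^*$. The second term contributes the residue of a form regular on $U$, which is zero. ∎

**Lemma 5.1.** For $x,u\in A$, $\ell\in L$, $W\in|A|$ and a derivation $v$ of $L$:

(a) $\kappa_j(xu)=\operatorname{ad}(x)\kappa_j(u)+x'u(\partial_jx'')^*$.

(b) $\kappa_j\big((\partial_k\ell)^*\big)=\big(\partial^c_k|\partial_j\ell|\big)^*$.

(c) $\partial_k^c(vW)=v\,\partial_k^cW+\sum_j\operatorname{ad}\big((\partial_kv_j)^*\big)\partial^c_jW$.

*Proof.* (a) This follows from $\partial_j(xu)=x\,\partial_ju+u_0\,\partial_jx$.

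(b) Both sides are sums over ordered pairs of distinct occurrences of letters in $\ell$, the first equal to $b_j$ and the second to $b_k$. By polarisation we may enlarge the alphabet and assume that $\ell$ is multilinear and contains $b_j$ and $b_k$, with $j\ne k$. Such elements are spanned by $\ell=\operatorname{ad}(p\,b_k\,q)b_j$, where the words $p,q$ contain neither letter.

For this $\ell$ we have $\partial_j\ell=p\,b_k\,q$, so the right side is $(qp)^*$. Put $y=\operatorname{ad}(q)b_j$. Then $\partial_k\ell=-py$, so $(\partial_k\ell)^*=yp^*$. By (a),
$$\kappa_j(yp^*)=p^*(\partial_jy)^*=p^*q^*=(qp)^*.$$

(c) Adjoin a letter $y$ with $v(y)=0$. Let $\theta$ be the derivation sending $b_k$ to $y$ and all other letters to zero. Then $\theta W=|y\,\partial^c_kW|$. By (2.1), $[\theta,v]b_j=\operatorname{ad}(\partial_kv_j)y$. Now use $\theta vW=v\theta W+[\theta,v]W$ and the identity $|(\operatorname{ad}(u)y)\,x|=|y\operatorname{ad}(u^*)x|$. ∎

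**Proof of Theorem B(3).** Let $\varphi$ be a continuous automorphism of $R\hat\otimes L$. Put $m_{jk}=(\partial_j\varphi(b_k))^*$, and let $(m^{jk})$ be the inverse matrix. The chain rule reads
$$(\partial_j\varphi(u))^*=\sum_km_{jk}\,\varphi\big((\partial_ku)^*\big).$$
So the conditions characterising the kernels (Lemma 3.1) give
$$\Psi(\varphi\gamma)=\varphi\Psi,\qquad H_j(\varphi\gamma)=\sum_k\varphi(H_k)\,m^{kj}.$$
Apply Lemma 5.1(a) to the last expression and sum over $j$. By the chain rule, the second terms add up to $\varphi(\sum_k\kappa_k(H_k))$. Hence
$$Y(\varphi\gamma)=\varphi Y(\gamma)-\sum_{j,k}\operatorname{ad}(\varphi H_k)\,\kappa_j(m^{kj}).\tag{5.1}$$

Take $\varphi=e^{\epsilon v}$ over $R[\epsilon]$, and let a dot denote $d/d\epsilon$ at $\epsilon=0$. Then
$$\dot m^{kj}=-(\partial_kv_j)^*,\qquad\dot H_j=vH_j-\sum_kH_k(\partial_kv_j)^*.$$
By (5.1) and Lemma 5.1(b),
$$\dot Y=vY+\sum_k\operatorname{ad}(H_k)(\partial_k^c\operatorname{div}v)^*,\qquad\text{so}\qquad\dot Z=vZ+\sum_k\operatorname{ad}(H_k)\,\partial_k^c\delta(v).$$
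Differentiate (4.4) and compare with this formula. By (3.4) we may equate the coefficients of $\operatorname{ad}(H_k)$, which gives
$$\partial^c_k\dot W=v\,\partial^c_kW+\sum_j\operatorname{ad}\big((\partial_kv_j)^*\big)\partial_j^cW+\partial_k^c\delta(v).$$
By Lemma 5.1(c), $\dot W=vW+\delta(v)$.

This holds for every admissible loop. Therefore $W_\epsilon=W(e^{\epsilon v}\gamma)$, which is polynomial in $\epsilon$ in each degree, satisfies $dW_\epsilon/d\epsilon=vW_\epsilon+\delta(v)$. Solving this equation gives the formula. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** Given one admissible loop $\gamma$, every admissible loop has the form $\gamma_U\varphi(\gamma)\gamma_\infty$, with $\gamma_U,\gamma_\infty$ as in Theorem B and $\varphi$ a continuous automorphism of $R\hat\otimes L$.

*Proof.* By (2.3), a linear $\varphi$ and suitable $\gamma_U,\gamma_\infty$ match the terms of degree one. Suppose that two loops agree below degree $d\ge2$. Their difference in degree $d$ lies in $K\otimes L_d$. Write it as $y_U+\sum f_iv_i+\mu$ according to (2.3), and let $v$ be the derivation $b_i\mapsto v_i$. Replacing $\gamma$ by $e^{y_U}e^v(\gamma)e^\mu$ gives agreement in degree $d$. The process converges degree by degree. ∎

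**Lemma 6.2.** If $R=\mathbb C$, there is an admissible loop $\gamma_E$ with $W(\gamma_E)=0$.

*Proof.* We use the following known results.

* Enriquez's form $\mathbf K$, defined on the $n$-th power of the Schottky cover, has poles only on the lifted diagonals. Its residue on $z_r=z_s$ is $c\,t_{rs}$ for a constant $c\ne0$. It satisfies $[\mathbf K,\mathbf K]=0$ ([E, Theorem 3]; see also [EZ, §3.3] and the appendix of [T]).
* There is a group-like meromorphic function $\mathsf g=1-\sum(\int\beta_i)b_i+\cdots$ on the Schottky cover, with poles only over $\infty$, such that $\prod_r\mathsf g(z_r)^{(r)}\cdot\mathbf K$ descends to $U^n$. The descended form is built from kernels in the same way as $\mathbf H$. Here the $\beta_i\in\Omega(U)$ have vanishing $A$-periods and $B$-periods $\delta_{ij}$ ([EZ, §§2.7, 3.5, 4.5], with $P=\hat\infty$).

Let $\gamma_E$ be the expansion of $\mathsf g$ at $\hat\infty$. The period conditions show that no nonzero combination of the $\beta_i$ is the sum of an exact form and a holomorphic form. So $\gamma_E$ is admissible.

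The descended form is $\gamma_E$-regular. By Proposition 3.4(b) it equals $c\,\mathbf H(\gamma_E)$. Thus $[\mathbf H,\mathbf H]=0$, and Lemma 4.1 gives $Z=0$. ∎

For this loop, $\eta$ is a global form on $U$, so (3.3) gives $I=\mathsf g\,d(\mathsf g^{-1})$. Hence the element of [EZ] is $J(\gamma_E)$ with all $a$'s and $t$'s multiplied by $c$.

Let $\mathrm{Der}_d$ be the finite-dimensional space of derivations of $L$ of degree $d$. Put $V_d=\delta(\mathrm{Der}_d)\subset|A|_d$.

**Lemma 6.3.** If $W(\gamma)$ vanishes below degree $d$, then its degree $d$ part $W_d$ lies in $R\otimes V_d$.

*Proof.* We must show that an element of $R\otimes(|A|_d/V_d)$ vanishes. Since $R$ is reduced, we may assume that it is a field. All the data are then defined over a countable subfield, which embeds in $\mathbb C$. So we may assume $R=\mathbb C$.

By Lemma 6.1, $\gamma=\gamma_U\,e^v\varphi_0(\gamma_E)\,\gamma_\infty$, with $\varphi_0$ linear and $v$ degree-raising. Since $\kappa_j$ kills constants, (5.1) gives $W(\varphi_0\gamma_E)=0$. By Theorem B,
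$$W(\gamma)=\frac{e^v-1}{v}\,\delta(v).$$
The lowest-degree term of this series is that of $\delta(v)$. The claim follows. ∎

**The recursion.** Fix $\mathbb Q$-linear right inverses $s_d:V_d\to\mathrm{Der}_d$ of $\delta$. They do not depend on the curve. Put
$$\gamma_3=\exp\Big(\sum_if_ib_i\Big),\qquad\gamma_{d+1}=\exp\big(-s_d\,W_d(\gamma_d)\big)(\gamma_d)\quad(d\ge3).$$
By Lemma 6.3 and Theorem B(3), each step is defined and $W(\gamma_{d+1})$ vanishes below degree $d+1$. The limit is $\gamma=\exp(\sum f_ix_i)$, with $x_i=b_i+(\text{degree}\ge4)$ and $W(\gamma)=0$. Each degree requires only finitely many algebraic operations.

**Statement (1)** follows from Theorem B(1). For $n=1$ it is trivial.

**Statement (2).** The coefficients of $\gamma$ lie in $R[\tau^{-1}]$. So the commuting transition functions $\gamma(z_r)^{(r)}$ define a principal bundle $P_\gamma$ on $C^n$, trivialised over $U^n$. By Proposition 3.4(a), the connection is regular along $z_r=\infty$. Its poles on the diagonals were described in the proof of Lemma 4.1. The remaining locus has codimension two in every fibre and imposes no condition.

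**Statement (3).** The degree one part of $J$ is
$$\sum_{r,i}\big(\omega_i(z_r)a_i^{(r)}+\beta_i(z_r)b_i^{(r)}\big),$$
where now $\beta_i\in\Omega(U)$ is such that $\beta_i+df_i$ is regular at $\infty$. The classes of the $\beta_i$ map to a basis of $H^1(C,\mathcal O)$. So the $\omega_i$ and $\beta_i$ form a basis of $H^1_{\rm dR}(C)$.

Since $\mathfrak t_n$ is generated in degree one, the monodromy map on Malcev Lie algebras is surjective on every nilpotent quotient. By (F1) these quotients have equal dimensions. So the map is an isomorphism. ∎

**Example.** Let $g=1$ and $\gamma=e^{\zeta(z)b}$, with $\zeta$ the Weierstrass zeta function. Put $\mathsf F(z,b)=\sigma_W(z+b)/\sigma_W(z)\sigma_W(b)$, with $\sigma_W$ the Weierstrass sigma function. Lemma 3.1 gives
$$H=-b\,e^{\zeta(z)b}\mathsf F(z,-b)\,dz,\qquad\Psi=e^{(\zeta(z)-\zeta(w))b}\mathsf F(z-w,-b)\,dz+H/b.$$
Up to sign conventions, $H$ is the kernel of [LR]. One finds $Y=(b^{-1}-\zeta(b)-\wp(z)b)\,dz$. This is odd in $b$, so $Z=0$ and no correction is needed.

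## 7. The moduli directions

Assume the hypotheses of Theorem C. Take a $k$-derivation of $R$ and lift it to a derivation $\xi$ of $\mathcal O(U)$, which is possible because $U$ is smooth and affine. Let $\xi$ act diagonally on $U^n$. It is then tangent to the diagonals. Near $\infty$ write $\xi=\xi_0+\nu$, where $\xi_0\tau=0$ and $\nu=\xi(\tau)\partial_\tau$ is vertical.

In the free Lie algebra on the $a_i$ and $b_i$, with coefficients in $K$, put
$$y=\iota_\nu\Big(I+\sum_kH_k\cdot a_k\Big)-(\xi_0\gamma)\gamma^{-1},$$
where $\iota_\nu$ is contraction and a dot denotes the adjoint action. Define
$$B_j=\operatorname{res}H_j^*\cdot y,\qquad p(w)=-\operatorname{res}_z\Psi(z,w)^*\cdot y(z),\qquad Q(z,w)=-\operatorname{res}_x\Psi(x,z)^*\,\iota_{\nu(x)}\Psi(x,w).\tag{7.1}$$
Then $Q(z,w)^*=Q(w,z)$. Put
$$h=\sum_rp(z_r)^{(r)}+\sum_{r<s}Q(z_r,z_s)^{(r)}\cdot t_{rs}\in\mathcal O(U^n)\hat\otimes\mathfrak t_n.\tag{7.2}$$

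Let $\mathcal BJ_r$ be obtained from the expression (1.1) by the Leibniz rule, with $b_j^{(r)}\mapsto B_j^{(r)}$ and with the symbols $a_j^{(r)},t_{rs}$ sent to zero. With $\mathcal L_\xi$ the Lie derivative, set
$$Db_j^{(r)}=B_j^{(r)},\qquad Da_j^{(r)}=\operatorname{res}_{z_r}e_j(z_r)^{(r)}\cdot\big(d_{z_r}h+[J_r,h]-\mathcal L_\xi J_r-\mathcal BJ_r\big).\tag{7.3}$$
The precise content of Theorem C is as follows. The right sides of (7.3) do not depend on the points $z_s$, and they define a derivation $D$ of $R\hat\otimes\mathfrak t_n$. The required flat connection is given in the direction $\xi$ by
$$\nabla_\xi=\xi+D+\operatorname{ad}h.\tag{7.4}$$

**Proof of Theorem C.** We construct the connection analytically, and then show that it is given by these formulas.

*Step 1: the analytic connection.* Work over a small ball in the manifold of complex points of $\operatorname{Spec}R$ over $k$, with parameter $o$. Choose a base point in $\mathrm{Conf}_n(U_o)$ depending holomorphically on $o$. Let $\Phi$ be the multivalued solution of $d\Phi=-J\Phi$ along the fibres that equals 1 at this point.

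The fundamental groups of the fibres are canonically identified over the ball. By Theorem A(3), the monodromy representations are $\rho_o=\alpha_o\circ\rho_{o_0}$, for automorphisms $\alpha_o$ of $\mathbb C\hat\otimes\mathfrak t_n$ depending holomorphically on $o$.

Declare the sections $\operatorname{Ad}(\Phi)\alpha_o(c)$, with $c$ constant, to be horizontal. They are spanned by the logarithms of the monodromies along continuously varying loops in the fibres. So we obtain a flat connection extending $d+\operatorname{ad}J$, whose local system is that of the Malcev Lie algebras.

In the direction $\xi$ this connection is $\xi+\tilde D+\operatorname{ad}\tilde h$, where
$$\tilde D=-(\xi\alpha)\alpha^{-1},\qquad\tilde h=-\big((\xi+\tilde D)\Phi\big)\Phi^{-1}.$$
Since $\xi+\tilde D$ kills the monodromies, $\tilde h$ is single-valued. Applying $\xi+\tilde D$ to $d\Phi=-J\Phi$ gives
$$\mathcal L_\xi J+\tilde DJ=d\tilde h+[J,\tilde h].\tag{7.5}$$

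*Step 2: the singularities of $\tilde h$.* Near a general point of a diagonal, each coefficient of $\Phi$ is a polynomial in $\log(z_r-z_s)$ with holomorphic coefficients. The same holds for $\tilde h$, because $\xi$ is tangent to the diagonal. Being single-valued, $\tilde h$ is holomorphic there.

Near $z_r=\infty$ we have $\Phi=\gamma(z_r)^{(r)}\hat\Phi$, with $\hat\Phi$ holomorphic. By (2.1),
$$\tilde h+\sum_j(e_j^*)^{(r)}\cdot\tilde Db_j^{(r)}-\iota_\nu J_r+\big((\xi_0\gamma)\gamma^{-1}\big)^{(r)}\ \in\ \gamma^{(r)}\cdot\big(\mathbb C[[\tau_r]]\hat\otimes\mathfrak t_n\big),\tag{7.6}$$
for fixed values of the other variables. In particular, each coefficient of $\tilde h$ is meromorphic at infinity. So it is algebraic and regular on each fibre $U_o^n$.

*Step 3: the explicit data satisfy (7.6).* We check (7.6) with $h$ and $B_j^{(r)}$ in place of $\tilde h$ and $\tilde Db_j^{(r)}$. Lemma 3.2 gives
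$$y=p+\sum_je_j^*\cdot B_j+\gamma\cdot\mu,\qquad\iota_\nu\Psi(z,w)=Q(z,w)+\sum_je_j(z)^*C_j(w)+\gamma(z)\mu_1(z,w).$$
Here $C_j(w)=\operatorname{res}_zH_j(z)^*\iota_\nu\Psi(z,w)$, and $\mu,\mu_1$ vanish at $z=\infty$.

The terms $Q\cdot t_{sq}$ with $s,q\ne r$ are fixed by $\gamma^{(r)}$. So, modulo the right side of (7.6), the expression to be checked is
$$\sum_{s\ne r}\Big(p(z_s)^{(s)}-\sum_j\big(e_j(z_r)^*C_j(z_s)\big)^{(r)}\cdot t_{rs}\Big).$$
By (7.1), $p$ is the sum of a Lie series in the $b_i$ and of $-\sum_jC_j^*\cdot a_j$. Hence, by (2.2), the summand equals $\gamma(z_r)^{(r)}\cdot p(z_s)^{(s)}$. This lies in the right side of (7.6).

*Step 4: comparison.* Fix a complex fibre. Put $h'=\tilde h-h$ and $E_j^r=\tilde Db_j^{(r)}-B_j^{(r)}$. Fix all variables except $z_r$. By Steps 2 and 3,
$$h'+\sum_j(e_j^*)^{(r)}\cdot E_j^r=\gamma^{(r)}\cdot(c+\mu)=c+\sum_j(e_j^*)^{(r)}\cdot[b_j^{(r)},c]+\gamma^{(r)}\cdot\mu,$$
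with $c$ independent of $z_r$ and $\mu\in\mathfrak m\hat\otimes\mathfrak t_n$. The uniqueness in Lemma 3.2 gives $h'=c$ and $E_j^r=[b_j^{(r)},c]$. This holds for every $r$, so $c$ is constant on the fibre.

Replace $(\tilde D,\tilde h)$ by $(\tilde D+\operatorname{ad}c,\ \tilde h-c)$. This changes neither the connection nor (7.5). We now have $\tilde h=h$ and $\tilde Db_j^{(r)}=B_j^{(r)}$. Therefore
$$\tilde DJ_r=\mathcal BJ_r+\sum_kH_k^{(r)}\cdot\tilde Da_k^{(r)}+\sum_{s\ne r}\Psi(z_r,z_s)^{(r)}\cdot\tilde Dt_{rs}.$$
Apply $\operatorname{res}_{z_r}e_j^{(r)}\cdot$ to the $dz_r$ component of (7.5), and use (3.4). This shows that $\tilde Da_j^{(r)}$ is given by (7.3).

*Step 5: descent to $k$.* Formulas (7.1)–(7.3) are algebraic over $R$. We have shown that on every complex fibre the right sides of (7.3) are constant and define a derivation. We have also shown that (7.4) is the flat connection of Step 1. All these assertions are algebraic identities on smooth $k$-schemes, so they hold over $k$.

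Finally, (7.6) says that the connection is regular along $z_r=\infty$ in the frame of $P_\gamma$. Since $h$ is regular on $U^n$ and $\xi$ is tangent to the diagonals, the poles along the diagonals are logarithmic. ∎
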